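# Covariant Geodesic Dynamics with a Minimal Length: Classification to All Orders and a Criterion for the Equivalence Principle

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the local, generally covariant deformations of the Poisson brackets and Hamiltonian of a spinless test particle in curved spacetime, in the presence of external potentials and a dissipation exponent. The deformation may depend nonlinearly on the momentum, as in the Generalized Uncertainty Principle (GUP), and on any number of derivatives of the background. Every such model reduces to one modified geodesic equation, fixed by a charge and a mass function. Scattering determines these data completely, up to changes of variables. We prove that the motion is independent of the particle's mass if and only if the deformation amounts to a redefinition of the metric. When the GUP parameter $\beta$ is the only new constant, free fall is exactly geodesic and the correction to external forces is independent of velocity. When a length $\ell$ is also present, violations of the equivalence principle in free fall begin at order $\ell^2$ in matter and $\ell^4$ in vacuum, and both orders are attained. As an application, we treat Schwarzschild orbits and Friedmann-Lemaître-Robertson-Walker (FLRW) universes.

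## I. INTRODUCTION

In general relativity a test particle falls along a geodesic, whatever its mass. This is the weak equivalence principle (WEP). Realistic trajectories also respond to external potentials and, in cosmology, to drag. Approaches to quantum gravity suggest a further ingredient, a minimal length, which is often modelled by a momentum-dependent commutator [2,3]. Its classical counterpart is a deformed Poisson bracket.

Whether such a bracket spoils the WEP is disputed. Violations were reported in Refs. [4,5], and corrections of this kind give very strong bounds from the orbit of Mercury [6]. Another model shows no effect [7], and a mass-dependent deformation parameter can restore universality [8]. Casadio and Scardigli [9] contrasted deformed brackets, which they found to violate the WEP, with deformed metrics, which respect it by construction. A recent Moyal model gives a position-dependent mass [10].

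Bhandari, Pathak, Ghotra, Khlopov and Krasnov [1] studied conservative, dissipative and GUP effects on geodesics. For the bracket $\{x^\mu,p_\nu\}=(1+\beta p^2)\delta^\mu_\nu$, and to first order in $\beta$, they found that free geodesics are unchanged. A potential produced a velocity-dependent force, which they read as a violation of the equivalence principle. They left open whether such violations are generic, and they did not include corrections to the metric.

Two general results come closest to ours. Janyška [11] classified the covariant symplectic forms that involve neither curvature nor external fields. Hohmann, Pfeifer and Wagner [12] kept the brackets canonical and showed that a modified dispersion relation obeys the WEP when it is homogeneous of degree two, up to a total derivative in the Lagrangian. Their condition allows non-metric Finsler geometries. We also use covariant phase-space frames, developed systematically in Ref. [13], and the tidal invariants of worldline effective theory [14].

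In this work we deform the bracket and the Hamiltonian together, with arbitrary local covariant dependence on curvature and external fields. We derive the equation of motion to all orders and find a complete set of observable invariants. Our main result is that **a covariant deformation that is smooth at zero momentum obeys the WEP if and only if it is a deformed metric written in other variables.** This is a single-particle analogue of Schiff's conjecture [15], and it makes the contrast drawn in Ref. [9] precise.

The paper is organized as follows. Section II defines the models, and Sec. III derives their geodesic equation. Section IV contains the classification and the WEP criterion. Section V treats vacuum and FLRW spacetimes, and Sec. VI concludes. Two lemmas are proved in the appendices.

## II. GEODESIC EQUATION

### A. External forces and dissipation

We work in four dimensions, with signature $(-+++)$ and $c=1$. The conservative and dissipative effects of Ref. [1] are contained in

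$$\mathcal L=\tfrac12e^{\Gamma}g_{\mu\nu}\dot x^\mu\dot x^\nu+qA_\mu\dot x^\mu-V. \tag{2.1}$$

As in the variational derivation given there, the dissipation exponent $\Gamma$ is a function of position. We write $\phi=(V,\Gamma)$ and $F=dA$. In terms of the kinetic momentum, the symplectic form and Hamiltonian are

$$\omega_q=dp_\mu\wedge dx^\mu+qF,\qquad H=\tfrac12e^{-\Gamma}s+V,\qquad s=g^{\mu\nu}p_\mu p_\nu, \tag{2.2}$$

and the flow $X_H$ is defined by $\iota_{X_H}\omega_q=-dH$. The general arguments below hold for any number of scalars, and any external field may be omitted from the outset.

### B. Covariant deformations

Let $D$ be the Levi-Civita differential. We call a tensor field on phase space *covariant* if its components in the coframe $(dx^\mu,Dp_\mu)$ are finite sums of contractions of

$$g,\quad g^{-1},\quad \epsilon,\quad p,\quad \nabla^jR_{\mu\nu\rho\lambda},\quad \nabla^jF,\quad \nabla^{j+1}\phi\qquad(j\ge0),$$

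with coefficients that are smooth functions of $(s,\phi)$ near $(0,0)$. The same expression is used on every background.

The *weight* counts powers of inverse length:

- $\nabla^jR_{\mu\nu\rho\lambda}$ has weight $j+2$.
- $\nabla^jF$ and $\nabla^{j+1}\phi$ have weight $j+1$.
- $dx$ has weight $-1$, and its dual horizontal vector has weight $+1$.
- $p$, $Dp$ and $\partial/\partial p$ have weight $0$.

Exterior derivatives, Lie derivatives and contractions preserve covariance and respect this grading.

A *covariant model* is a pair of series

$$\Omega=\sum_{n\ge0}\ell^n\Omega_n,\qquad H=\sum_{n\ge0}\ell^nH_n. \tag{2.3}$$

Here $\Omega_n$ is a closed covariant two-form of weight $n-1$, and $H_n$ is a covariant scalar of weight $n$. Closure is the Jacobi identity, and the weights follow from dimensional analysis. At $\ell=p=\phi=0$ we require $\{x^\mu,p_\nu\}=\delta^\mu_\nu$ and $\partial_sH_0>0$.

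Specifying $\Omega$ is equivalent to specifying a covariant bracket. Indeed, the leading matrix is block triangular, and its diagonal blocks $a\delta^\mu_\nu+bp^\mu p_\nu$ have inverses of the same form. The coordinates may fail to commute at higher orders, and $H$ may contain corrections to the metric.

The constant $\ell$ is a length, for example $\hbar\sqrt\beta$. We work order by order in $\ell$ and make no claim about convergence. The parameter $\beta$, an inverse momentum squared, enters the coefficient functions and is not expanded.

## III. THE GEODESIC EQUATIONS UNDER MINIMAL LENGTH EFFECTS

### A. Reduction to canonical variables

Darboux coordinates always exist locally. We need ones built from the background by a universal covariant formula, and we obtain them by Moser's method [16].

Let $\rho_t(x,p)=(x,tp)$ and $Z=p_\mu\partial/\partial p_\mu$. Since $\Omega_n$ is closed,

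$$\Omega_n=d\int_0^1\frac{dt}{t}\,\rho_t^*(\iota_Z\Omega_n)+b_n, \tag{3.1}$$

where $b_n$ is the restriction of $\Omega_n$ to $p=0$. The integral is a smooth covariant one-form, because $\iota_Z\Omega_n$ contains a factor of $p$.

By Appendix A, $b_n$ is a constant multiple of $F$ plus the derivative of a covariant one-form. Since $F$ has weight $-1$, the first term occurs only for $n=0$. Therefore

$$\Omega_0=d\theta_0+qF,\qquad \Omega_n=d\theta_n\quad(n\ge1), \tag{3.2}$$

with $q$ constant and $\theta_n$ covariant of weight $n-1$.

The only covariant one-forms of weight $-1$ are $\theta_0=h(s,\phi)p_\mu dx^\mu$, and our normalization gives $h(0,0)=1$. The substitution $k=hp$ is invertible near the origin, preserves covariance, and turns $\Omega_0$ into $\omega_q$. For pure gravity this step is Janyška's result [11].

Suppose next that $\Omega=\omega_q+\ell^nd\theta_n+O(\ell^{n+1})$. Define a covariant vector field $Y_n$ of weight $n$ by $\iota_{Y_n}\omega_q=-\theta_n$. Cartan's formula gives

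$$\exp(\ell^n\mathcal L_{Y_n})\,\Omega=\omega_q+O(\ell^{n+1}).$$

The transformed pair is again of the form (2.3), so the step can be repeated indefinitely. We call a composition of such rescalings and flows a *covariant change of variables*.

In the new variables $H=H_0(k^2,\phi)+O(\ell)$. We label particles by their mass $m$ in empty flat space, so that $H=H_0(-m^2,0)$. Define $M^2(\phi,m)$ by

$$H_0(-M^2,\phi)=H_0(-m^2,0).$$

By the implicit function theorem, $M^2$ is smooth and increasing in $m^2$, for $\phi$ in a ball about $0$ and $0\le m<m_0$. Let $\mathcal D_m$ be the open, star-shaped set of $\phi$ in this ball for which $M^2(t\phi,m)>0$ for all $t\in[0,1]$.

For $\phi\in\mathcal D_m$ the mass shell can be solved order by order:

$$k=\mathcal M u,\qquad u^2=-1,\qquad \mathcal M=M(\phi,m)+\sum_{n\ge1}\ell^n\mathcal M_n(x,u;m). \tag{3.3}$$

Each $\mathcal M_n$ is a covariant scalar of weight $n$, polynomial in $u$. Trajectories depend only on the shell, so we may generate them with $\mathcal C=\mathcal M(x,k/|k|)-|k|$, where $|k|=\sqrt{-k^2}$. With $\perp^\mu_\nu=\delta^\mu_\nu+u^\mu u_\nu$, Hamilton's equations become

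$$\dot x^\mu=u^\mu+\frac{\perp^\mu_\nu}{\mathcal M}\frac{\partial\mathcal M}{\partial u_\nu},\qquad \frac{D(\mathcal Mu_\mu)}{d\tau}=-\nabla_\mu\mathcal M+qF_{\mu\nu}\dot x^\nu, \tag{3.4}$$

where $\nabla$ acts at parallel-transported $u$.

**Result 1.** *A covariant change of variables, smooth at $p=0$, brings every covariant model to $\Omega=\omega_q$ with constant $q$. Its trajectories then obey Eq. (3.4) to all orders in $\ell$.*

### B. Exact equation in the presence of potentials

No length can be formed from $\beta$ alone. If it is the only new constant, then $\Omega=\Omega_0$ and $H=H_0$. The reduction is just $k=hp$, which leaves $x$ untouched, and Eq. (3.4) becomes

$$M\frac{Du^\mu}{d\tau}=-\perp^{\mu\nu}\nabla_\nu M+qF^\mu{}_\nu u^\nu,\qquad u^\mu=\frac{dx^\mu}{d\tau}. \tag{3.5}$$

**Result 2.** *In a covariant model without a length constant, Eq. (3.5) is exact. Free fall is geodesic for every $\beta$. External forces change only through $M(\phi,m)$, which does not depend on velocity.*

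This differs from the conclusion of Ref. [1], for the following reason. The bracket used there is $f=1+\beta s$ times the canonical one. Its two-form $\omega/f$ is not closed, so it violates the Jacobi identity. Its flow is $fX_H$, which traces the undeformed curves. For $\Gamma=q=0$, the equations $\dot x^\mu=fp^\mu$ and $Dp_\mu/d\lambda=-f\nabla_\mu V$ give

$$\frac{D\dot x^\mu}{d\lambda}=-f^2\nabla^\mu V-\frac{2\beta}{f}(\dot x\cdot\nabla V)\,\dot x^\mu. \tag{3.6}$$

The last term appears at an intermediate stage in Ref. [1] but is missing from the final equation there. With it restored, the correction is a reparametrization.

A consistent bracket with the same coefficient of $\delta^\mu_\nu$ must have $h=1/f$. This gives the commuting-coordinate algebra of the type studied in Ref. [2],

$$\{x^\mu,p_\nu\}=(1+\beta s)\left[\delta^\mu_\nu+\frac{2\beta\,p^\mu p_\nu}{1-\beta s}\right].$$

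Take $H$ from Eq. (2.2), with value $-m_*^2/2$, and put $\bar m^2=-s=e^\Gamma(m_*^2+2V)$. For $|\beta|\bar m^2<1$ we have $M=\bar m/(1-\beta\bar m^2)$, and hence

$$\frac{Du^\mu}{d\tau}=-\frac{1+\beta\bar m^2}{1-\beta\bar m^2}\perp^{\mu\nu}\left(\frac{\nabla_\nu\Gamma}{2}+\frac{\nabla_\nu V}{m_*^2+2V}\right)+\frac{q(1-\beta\bar m^2)}{\bar m}F^\mu{}_\nu u^\nu. \tag{3.7}$$

This equation combines conservative, dissipative and GUP effects exactly. The $V$ and $F$ terms depend on mass already at $\beta=0$. For $V=0$, the new effect is that the otherwise universal drag becomes mass dependent.

## IV. THE EQUIVALENCE PRINCIPLE

### A. Scattering determines the mass function

Equation (3.6) shows that an equation of motion can look modified when nothing observable has changed. We therefore compare particles through scattering.

Call a background on $\mathbb R^4$ *admissible* for mass $m$ if:

- $g-\eta$, $A$ and $\phi$ have compact support;
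- the surfaces $t=\text{const}$ are spacelike;
- $\phi$ takes values in $\mathcal D_m$.

No field equations are imposed.

Solving the shell for the energy gives a Hamiltonian system on $\mathbb R^6$ with time $t$. At order $\ell^0$ the velocity is bounded and the force grows at most linearly with momentum, so the flow is complete. Higher orders obey linear inhomogeneous equations along this flow. We thus obtain a scattering map $S$ from incoming to outgoing straight lines, as a series in $\ell$.

Outside the support, a covariant change of variables can only rescale the momentum or slide a point along its line. It therefore leaves $S$ unchanged. To compare different masses we divide $k$, $\mathcal M$ and $q$ by $m$, which does not alter trajectories.

*Order zero.* Take $g=\eta$, with fields that depend only on $t$ throughout the region the particle can reach. For $\phi=0$ and $A=A_1(t)dx^1$ with $A_1\ge0$, a particle initially at rest is displaced by

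$$-\int \frac{qA_1\,dt}{\sqrt{m^2+q^2A_1^2}}.$$

This is strictly monotonic in $q/m$. For $A=0$, a particle with small initial velocity $v$ moves by $v\int(m/M)\,dt+O(v^3)$. Holding $\phi$ at a chosen value for a long time determines $M/m$ there. Hence $S$ fixes both $q/m$ and $M/m$.

*Higher orders.* Let two particles have the same $q/m$, and let their normalized mass functions first differ by $\ell^n\Delta(x,u)$, with $n\ge1$. From $\mathcal C=0$, their energies differ by $\ell^n\Delta\,d\tau/dt$. First-order canonical perturbation theory gives

$$S^{-1}S'=\mathrm{id}+\ell^nX_{I[\Delta]}+O(\ell^{n+1}),\qquad I[\Delta]=\int\Delta\,d\tau. \tag{4.1}$$

The integral runs along the trajectory of Eq. (3.5) and is regarded as a function of the incoming data.

The two maps agree at order $\ell^n$ exactly when $I[\Delta]$ is constant on $\mathbb R^6$. The constant is zero, since some lines miss the support. Appendix B shows that vanishing in every admissible background implies

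$$\Delta=\frac{dG}{d\tau}, \tag{4.2}$$

with $G(x,u)$ covariant of weight $n-1$.

The canonical transformation generated by $\ell^nG(x,k/|k|)$ is covariant for timelike $k$. It changes $\mathcal C$ by $-\ell^n\,dG/d\tau+O(\ell^{n+1})$. It therefore removes $\Delta$ without changing $S$, and we may pass to the next order.

**Result 3.** *Two particles, in the same or different covariant models, scatter identically through order $\ell^N$ in all backgrounds admissible for both if and only if they have the same $q/m$ and $M/m$, and their normalized mass shells are related through that order by a covariant canonical transformation.*

Equivalently, choose at each weight a complement to the total derivatives. Each particle then has a unique normal form with $\mathcal M_n$ in that complement, and its coefficients are a complete set of observables.

In pure gravity, every such normal form at a given mass arises from deforming the bracket alone. For arbitrary covariant scalars $N_n$ of weight $n$, the model

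$$\Omega=d\Big[\Big(1+\sum_{n\ge1}\ell^nN_n(x,p)\Big)p_\mu dx^\mu\Big],\qquad H=\tfrac12s \tag{4.3}$$

has $\mathcal M_n=mN_n(x,mu)$.

### B. Universal motion is metric motion

We say that a model *obeys the WEP through order $\ell^N$* if $S$ is the same through that order for all $0<m<m_0$. This asks less than identical worldlines, so a failure cannot be attributed to the definition of position. Assume that it holds. We construct the metric in four steps.

*Step 1: order zero.* Result 3 gives $q=0$ and $M=me^{\sigma(\phi)}$, with $\sigma(0)=0$. For $m<m'$ we have $\mathcal D_m\subset\mathcal D_{m'}$, and $M^2/m^2$ is the same for both masses on $\mathcal D_m$. So $M^2(\cdot,m)$ cannot reach zero along a ray inside $\mathcal D_{m'}$, and the two domains coincide.

Replace $g$ by $e^{2\sigma}g$, which preserves covariance and admissibility. Replace $H$ by a smooth function of $H$ so that the shells become $H=-m^2/2$. Then $H_0=\frac12k^2$ for causal $k$. Since the $H_n$ are smooth at $k=0$,

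$$H_n=U_n+W_n^\mu k_\mu+\tfrac12\gamma_n^{\mu\nu}k_\mu k_\nu+O(k^3), \tag{4.4}$$

with covariant coefficients.

*Step 2: small masses.* Put $k=m\kappa$. Trajectories are generated by $m^{-2}H(x,m\kappa)$ at the level $-1/2$, with canonical brackets for $(x,\kappa)$.

Suppose that $U_j=W_j=0$ for $1\le j<n$. Through order $\ell^n$, this Hamiltonian is then smooth at $m=0$, apart from the terms $\ell^n(m^{-2}U_n+m^{-1}W_n\cdot\kappa)$. By Eq. (4.1), the order-$\ell^n$ part of $S$, transported back by the order-zero map, is

$$m^{-2}X_{I[U_n]}+m^{-1}X_{I[W_n\cdot u]}+O(1).$$

Independence of $m$ forces both integrals to vanish. By Appendix B,

$$U_n+W_n\cdot u=\frac{dG}{d\tau} \tag{4.5}$$

along geodesics, for some covariant $G(x,u)$.

*Step 3: $G$ does not depend on $u$.* We use a degree argument of the kind familiar in tensor tomography [17]. A polynomial on the hyperboloid $u^2=-1$ decomposes uniquely into symmetric traceless tensors contracted with $u$. Let $G_r$ be the highest component of $G$ that does not vanish identically, and suppose $r\ge1$.

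The component of $dG/d\tau$ of degree $r+1$ is the symmetric traceless part of $\nabla G_r$. It vanishes by Eq. (4.5). Hence $G_r^{\mu_1\dots\mu_r}k_{\mu_1}\cdots k_{\mu_r}$ is constant along null geodesics in every background.

Any finite jet of the fields at a point occurs in an admissible background, as one sees by using normal coordinates and a cutoff. In that background each null geodesic reaches the empty region. There $G_r=0$, because no nonzero symmetric traceless tensor of positive rank can be built from $\eta$ and $\epsilon$.

Thus $G_r$ vanishes on the null cone at the original point. Being traceless, it vanishes altogether, a contradiction. Consequently $G=G(x)$, $U_n=0$ and $W_n=\nabla G$.

The canonical shift $k\to k-\ell^n\nabla G$ removes $W_n$. It is covariant and smooth at $k=0$, so Steps 2 and 3 can be repeated up to $n=N$.

*Step 4: the limit.* Through order $\ell^N$ we now have, as $m\to0$,

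$$m^{-2}H(x,m\kappa)\longrightarrow\tfrac12\tilde g^{\mu\nu}\kappa_\mu\kappa_\nu,\qquad \tilde g^{\mu\nu}=g^{\mu\nu}+\sum_{n=1}^N\ell^n\gamma_n^{\mu\nu}. \tag{4.6}$$

The convergence holds with all derivatives on compact sets, so the coefficients of $S$ converge too. They do not depend on $m$, and therefore equal those of the geodesic flow of $\tilde g$. Result 3 now supplies the required change of variables for each mass.

The converse is immediate, since geodesic scattering is independent of mass. Restoring the conformal factor, we have proved the following.

**Result 4.** *A covariant model obeys the WEP through order $\ell^N$ if and only if $q=0$ and there is a mass-independent covariant metric*

$$\tilde g=e^{2\sigma(\phi)}g+\sum_{n=1}^N\ell^n\tilde g_n,\qquad\sigma(0)=0,$$

*such that, for each mass, a covariant change of variables maps the trajectories to the timelike geodesics of $\tilde g$ through that order. This holds for every $N$.*

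Smoothness at $p=0$, which the usual GUP functions have, cannot be dropped. Section V A gives a counterexample.

### C. Brackets that are not covariant

The noncommuting coordinates of Refs. [2,3] single out an origin, so those algebras are not covariant in their usual variables. A weaker statement applies to them, on any fixed spacetime and without any expansion in $\beta$.

Take any smooth Poisson bracket for which $\Theta^\mu_\nu=\{x^\mu,p_\nu\}|_{p=0}$ is invertible, and let $H=\frac12s+O(p^3)$. Define

$$\tilde g^{\mu\nu}=\Theta^\mu_\rho\Theta^\nu_\lambda g^{\rho\lambda},\qquad \Lambda_{\mu\nu}=\{p_\mu,p_\nu\}|_{p=0}.$$

The velocity $v=\dot x=\Theta g^{-1}p+O(p^2)$ is a fibre coordinate near $p=0$. In terms of it, $H=\frac12\tilde g_{\mu\nu}v^\mu v^\nu+O(v^3)$ and

$$\ddot x=\Theta g^{-1}\Lambda\Theta^{-1}v+O(v^2).$$

Suppose that the worldline through each event in each $\tilde g$-timelike direction is the same for all small masses. Then $v\wedge\ddot x$ is homogeneous of degree three in $v$, so its quadratic part vanishes. The matrix $\Theta g^{-1}\Lambda\Theta^{-1}$ is therefore a multiple of the identity. It is also traceless, which gives $\Lambda=0$.

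Now put $p=m\kappa$. As $m\to0$, the bracket $m\{\cdot,\cdot\}$ converges to a Poisson bracket in which $\{x,x\}=0$, $\{x,\kappa\}=\Theta$, and $\{\kappa,\kappa\}$ is linear in $\kappa$. Set $\pi_\mu=(\Theta^{-1})^\nu_\mu\kappa_\nu$, so that $\{x^\mu,\pi_\nu\}=\delta^\mu_\nu$.

The Jacobi identity for $(x,\pi,\pi)$ makes $\{\pi_\mu,\pi_\nu\}$ independent of $\pi$. Since it is linear in $\pi$, it vanishes. Finally $H/m^2\to\frac12\tilde g^{\mu\nu}\pi_\mu\pi_\nu$, so the limiting worldlines are geodesics of $\tilde g$.

**Result 5.** *For any such bracket, mass-independent worldlines are geodesics of $\tilde g$.*

## V. APPLICATION

### A. Vacuum spacetimes

Consider a region where $R_{\mu\nu}$, $F$ and $\phi$ vanish. There each $\nabla^jR_{\mu\nu\rho\lambda}$ equals a part in the Lorentz representation $(2+\frac j2,\frac j2)$ and its conjugate, plus terms at least quadratic in curvature [18].

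Under the rotations that fix a timelike $p$, this representation contains only spins $2$ and higher. No scalar or vector can be linear in it, while quadratic terms have weight at least four. All covariant scalars and vectors of weights $1$, $2$ and $3$ therefore vanish in the region.

It follows that $H_1=H_2=H_3=0$ and $\theta_2=\theta_3=0$. The remaining form $\theta_1=a(s)\,p^\mu Dp_\mu$ is closed. Thus $\Omega_1=\Omega_2=\Omega_3=0$ in the original variables. In particular, the Jacobi identity forbids a term $\ell^2\beta R^{\mu\rho}{}_\nu{}^\lambda p_\rho p_\lambda$ in $\{x^\mu,p_\nu\}$, although covariance allows it.

At weight four, the only scalars are quadratic in the electric and magnetic parts $E_{ij}$, $B_{ij}$ of the Weyl tensor relative to $u$:

$$\mathcal M=m\left[1+\ell^4\left(c_EE^2+c_BB^2+c_\times E\cdot B\right)+O(\ell^5)\right]. \tag{5.1}$$

These are the familiar tidal couplings [14]. The functions $c_E(m)$, $c_B(m)$, $c_\times(m)$ cannot be changed by a canonical transformation, since every generator of weight at most three is constant in the region.

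The combinations $E^2-B^2$ and $E\cdot B$ do not depend on $u$. By contrast, $E^2+B^2$ is the symmetric traceless Bel–Robinson tensor contracted with four factors of $u$. A metric contributes only terms of degree at most two in $u$, so Result 4 gives the following.

**Result 6.** *In vacuum, every covariant model has geodesic worldlines through order $\ell^3$. The WEP at order $\ell^4$ requires $c_E+c_B=0$, with $c_E$ and $c_\times$ independent of mass.*

The order is sharp. Put $\mathcal E_{\mu\nu}=R_{\mu\rho\nu\lambda}p^\rho p^\lambda$. Equation (4.3) with only $N_4=\beta^2\mathcal E_{\mu\nu}\mathcal E^{\mu\nu}$ gives $c_E=\beta^2m^4$ and violates the WEP.

On the other hand, $H=\frac12s+\ell^4\mathcal E_{\mu\nu}\mathcal E^{\mu\nu}/s$ with canonical brackets is homogeneous of degree two. Its motion is universal, in agreement with Ref. [12], but not metric, because $c_E+c_B=-1$. This Hamiltonian is singular at $s=0$, which shows why Result 4 needs smoothness.

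For a slow orbit in Schwarzschild spacetime with mass $r_g/G_N$, we have $E^2\simeq6r_g^2/r^6$ and $E\cdot B=0$, while $B^2$ is smaller by a factor of order $v^2$. Equation (5.1) then adds the potential $\delta\Phi=6c_E\ell^4r_g^2/r^6$ per unit mass. To leading order in $r_g/r$, the extra periapsis advance of a nearly circular orbit is

$$\delta\varpi=-\frac{\pi r^3}{r_g}\left(\delta\Phi''+\frac2r\delta\Phi'\right)=-180\pi\,c_E\,\frac{\ell^4r_g}{r^5}. \tag{5.2}$$

The Mercury bounds of Refs. [5,6] rest on an advance proportional to $\beta m^2r_g/r$. No covariant model produces such a term on this background.

### B. Friedmann-Lemaître-Robertson-Walker spacetime

We write

$$ds^2=-dt^2+a(t)^2\left[d\chi^2+r(\chi)^2d\Omega_2^2\right],$$

with $r=\sinh\chi$, $\chi$ or $\sin\chi$. For homogeneous $\phi(t)$ and $F=0$, we may choose the origin so that the motion is radial. The momentum $P=k_\chi$ is conserved, and Eq. (3.5) integrates to

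$$\chi(t)=\int\frac{P\,dt}{a\sqrt{P^2+a^2M^2}}. \tag{5.3}$$

With $M=\bar m/(1-\beta\bar m^2)$, this solves Eq. (3.7) for every $\beta$, every expansion history and all three spatial curvatures.

For free fall with $\ell\ne0$, there is no scalar of weight one, and there are two of weight two. Hence

$$\mathcal M=m\left[1+\ell^2\left(c_1R+c_2R_{\mu\nu}u^\mu u^\nu\right)+O(\ell^3)\right]. \tag{5.4}$$

By Result 3, the WEP holds at this order exactly when $c_1$ and $c_2$ are independent of $m$. In that case

$$\tilde g_{\mu\nu}=g_{\mu\nu}+2\ell^2(c_1Rg_{\mu\nu}-c_2R_{\mu\nu}).$$

A violating example is Eq. (4.3) with $N_2=\beta R^{\mu\nu}p_\mu p_\nu$, for which $c_2=\beta m^2$.

Let the source be a fluid with density $\rho$ and pressure $w\rho$, and put $\varrho=8\pi G_N\rho$. Einstein's equations give $R=\varrho(1-3w)$ and

$$R_{\mu\nu}k^\mu k^\nu=\varrho\left[(1+w)\frac{P^2}{a^2}+\tfrac12(1+3w)m^2\right].$$

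Solve the shell for the energy and differentiate with respect to $P$. For a small peculiar velocity $v=a\,d\chi/dt$, this yields

$$av=\frac Pm\left(1+\ell^2\varrho\,\zeta\right),\qquad \zeta=\tfrac12(3+w)c_2-(1-3w)c_1. \tag{5.5}$$

| Universe | $w$ | $\zeta$ |
|---|---|---|
| Dust | $0$ | $\frac32c_2-c_1$ |
| Radiation | $1/3$ | $\frac53c_2$ |
| Stiff fluid | $1$ | $2(c_1+c_2)$ |
| Dark energy | $-1$ | $c_2-4c_1$ |

In the last case $\varrho$ is constant, and the correction is absorbed into $P$. In fact de Sitter motion is geodesic to all orders. Every $\mathcal M_n$ is constant there, and every covariant vector is parallel to $p$.

## VI. CONCLUSION

We have reduced all local covariant minimal-length models of a spinless particle to Eq. (3.4) and identified their complete set of observables. A deformation respects the WEP precisely when it can be absorbed into the metric.

This also settles the status of the first-order results of Ref. [1]. Geodesic free fall is exact when $\beta$ is the only new constant. With a length $\ell$, it can fail at order $\ell^2$ in matter and at order $\ell^4$ in vacuum. The velocity-dependent force found there becomes a reparametrization once the omitted term is restored. The Jacobi identity leads instead to Eq. (3.7).

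Our analysis has limitations. It concerns test particles without spin or a preferred frame, and it covers only drag that derives from a local Lagrangian. Results 1, 3, 4 and 6 hold order by order in $\ell$. The coefficients in Eqs. (5.1) and (5.4) must come from a microscopic theory or from observation. Spin and history-dependent friction are natural next steps.

## APPENDIX A: CLOSED COVARIANT TWO-FORMS ON SPACETIME

We show that a covariant two-form $b[g,F,\phi]$ that is closed on every background equals $cF+d\alpha$, with $c$ constant and $\alpha$ covariant. This is a case of the covariant Poincaré lemma [19], whose standard proof we adapt.

Let $L$ be a covariant linear differential operator from arbitrary tensor fields to $r$-forms, with $1\le r\le3$, and suppose $dL=0$. Its leading symbol $\Sigma(\xi)$, of degree $j$, satisfies $\xi\wedge\Sigma=0$. With $\delta=(\partial/\partial\xi_\mu)\,\iota_{\partial_\mu}$,

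$$\delta(\xi\wedge\Sigma)+\xi\wedge\delta\Sigma=(j+4-r)\Sigma.$$

Subtracting $d$ of the covariant operator with symbol $\delta\Sigma/(j+4-r)$ lowers the order of $L$. At $j=0$ the identity gives $\Sigma=0$. Hence

$$L=dT\quad\text{with }T\text{ covariant.} \tag{A1}$$

This applies to every linearization of $b$.

*Scalars.* Apply Eq. (A1) to the variation with respect to $\phi$, and integrate along $t\phi$ for $0\le t\le1$. This shows that $b[g,F,\phi]-b[g,F,0]$ is the derivative of a covariant form.

*Gauge field.* Take the part of $b[g,F,0]$ of degree $N\ge1$ in $F$. Its variation under $A\to A+a$ is $d(Ta)$. Gauge invariance gives $d(Td\chi)=0$, so $Td\chi=d(Q\chi)$ by Eq. (A1).

Setting $\chi=1$ shows that $Q1$ is a constant $c$. It is the same on all backgrounds, since any jet can be joined to empty space. Thus $Q\chi=c\chi+Q'(d\chi)$, and the operator

$$T'a=Ta-ca-d(Q'a)$$

annihilates gradients.

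Express the derivatives of $a$ through derivatives of $da$ and totally symmetrized derivatives. The latter are arbitrary at a point when $a=d\chi$, so they cannot occur in $T'$. Hence $T'a=T''(da)$. Choosing $a=A$ gives $Nb=cF+d(T''F)$.

*Metric.* The part of $b[g,0,0]$ with $j$ derivatives scales as $b[\lambda^2g]=\lambda^{2-j}b[g]$. Equation (A1), applied to the variation $\delta g=2g$, gives $(2-j)b=d(T(2g))$. For $j=2$ the form is linear in the Riemann tensor. It vanishes because that tensor has no two-form component. This completes the proof.

## APPENDIX B: SCALARS WITH VANISHING WORLDLINE INTEGRALS

Let $\Delta(x,u)$ be covariant of weight $n\ge1$. Suppose that $\int\Delta\,d\tau=0$ along every solution of Eq. (3.5) in every admissible background. We prove Eq. (4.2).

Use Fermi–Walker coordinates $(\tau,y^i)$ about a timelike curve [20], together with the radial gauge. They are characterized by

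$$g_{ij}y^j=y^i,\qquad g_{0j}y^j=0,\qquad A_jy^j=0,$$

and, on the axis $y=0$, by $g=\eta$, $\partial_ig_{0j}=0$ and $A_0=0$.

These conditions are linear in $(g-\eta,A)$, invariant under rotations, and hold separately at each Taylor order in $y$. The Taylor coefficients of $(g-\eta,A,\phi)$ are therefore free functions of $\tau$, with values in representations of $SO(3)$.

The acceleration of the axis is $\alpha_i=-\frac12\partial_ig_{00}$. The axis solves Eq. (3.5) exactly when

$$M\alpha_i=-\partial_iM+q\,\partial_iA_0.$$

Use this to eliminate $\alpha_i$, and call the remaining coefficients $z(\tau)$. A coefficient of order $j$ has weight $j$, and each $\tau$-derivative adds one. We need three facts.

1. On the axis, $\Delta$ is a rotation-invariant function $\Delta[z]$ of finitely many components of $z,\dot z,\dots$. It is polynomial, apart from smooth dependence on $\phi(\tau)$, and $\Delta[0]=0$.

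2. Conversely, every function of this kind is a covariant scalar. The metric components are scalar products of Jacobi fields along the geodesics normal to the axis. The Jacobi equation makes their Taylor coefficients polynomials in $\alpha_i$ and the frame components of $\nabla^jR_{\mu\nu\rho\lambda}$. The potential is a radial integral of $F$, and $\tau$-derivatives are Fermi–Walker derivatives. Rotation invariants are contractions with $\delta_{ij}$ and $\epsilon_{ijk}$, that is, with $g_{\mu\nu}+u_\mu u_\nu$ and $u^\mu\epsilon_{\mu\nu\rho\lambda}$.

3. Every compactly supported $z(\tau)$ with finitely many nonzero components and $\phi(\tau)\in\mathcal D_m$ occurs in an admissible background. Multiply the Taylor polynomials by a cutoff equal to one near the axis and supported in a thin tube. Then $g$ stays uniformly close to $\eta$. Also $\phi$ stays in $\mathcal D_m$, which is open and star-shaped.

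By the third fact, $\int\Delta[z]\,d\tau=0$ for all such $z$. The Euler–Lagrange expression of $\Delta$ thus vanishes identically. Integrating $\frac{d}{dt}\Delta[tz]$ by parts in $\tau$, and then over $t$, gives the homotopy formula [21]

$$\Delta=\frac{dG}{d\tau},\qquad G=\int_0^1dt\sum_{j\ge1}\sum_{i=0}^{j-1}z^{(j-1-i)}\cdot\left[\Big(-\frac d{d\tau}\Big)^i\frac{\partial\Delta}{\partial z^{(j)}}\right][tz].$$

The function $G$ is rotation invariant and has weight $n-1$. By the second fact it is covariant, as required.
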